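\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{remark}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}

\newcommand{\Eb}{\bar{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Energy of VLSI Decoders Near Capacity\\ with Arbitrary Input and Output Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Thompson's model, the energy of a circuit is its area times its number
of clock cycles. Blake and Kschischang proved that decoding a code of length
$n$ takes energy $\Omega(n\sqrt{\log n})$ in a fully parallel circuit, and
$\Omega(n(\log n)^{1/5})$ in a circuit with a regular output schedule. It is
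shown here that, for every input and output schedule, decoding with block
error probability $\delta\le\frac12$ at a gap $\Delta\ge n^{-1/2}$ to
capacity takes energy
\[
\Omega\left(n\sqrt{L}\left(1+\frac{\log(1/\Delta)}{\log L}\right)\right),
\qquad L=\log\frac{n}{\delta}.
\]
This holds on every discrete memoryless channel with an output letter that
all inputs can produce, including the binary erasure and binary symmetric
channels. The energy per decoded bit is therefore
$\Omega(\log^{3/2}(1/\Delta)/\log\log(1/\Delta))$, and a polynomially small
gap costs $\Omega(n\log^{3/2}n/\log\log n)$ in total. At each fixed rate
below capacity the bound is attained to within a constant factor. More
generally, the least energy at a fixed rate with $j$ output pins is shown to
be $\Theta(n(\sqrt L+L/j))$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{perating} close to capacity saves energy at the
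transmitter, but part of the saving is spent again in the decoder. To know
how much, one needs lower bounds that hold for all codes and all decoding
circuits. Thompson's VLSI model \cite{Thompson} makes such bounds possible
because it charges for wires as well as for gates.

The area and time of coding circuits were studied by El Gamal \emph{et al.}
\cite{ElGamal}, and their energy by Grover \emph{et al.} \cite{GGS}; see
also \cite{Friction}. For the erasure channel and block error probability
below $\frac12$, Blake and Kschischang \cite{BK15} bounded the energy per bit
by $\Omega(\sqrt{\log n})$ for fully parallel decoders and by
$\Omega(\log n)$ for decoders with a fixed number of output pins. For a
growing number of pins they obtained $\Omega((\log n)^{1/5})$, under a
regularity assumption on the outputs. In \cite{BK16} they proved the same
three bounds with $\log(1/\delta)$ in place of $\log n$, where $\delta$ is
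the block error probability.

In terms of the gap $\Delta$ to capacity, the main theorem of \cite{BK15}
gives $\Omega(\sqrt{\log(1/\Delta)})$ per bit. The strongest earlier bound
that we know for fully parallel decoders is $\Omega(\log(1/\Delta))$. It
follows, for the binary symmetric and Gaussian channels at small bit error
probability, from the bounds of Sahai and Grover \cite{SG} on decoding
neighborhoods. On the constructive side, Blake \cite{Blake26} recently came
within a factor $\mathrm{polylog}(n)$ of $\sqrt{\log(1/\delta)}$ per bit,
using LDPC codes on a suitable binary symmetric channel.

This paper improves on these results in three ways. First, the costs of
reliability and of a small gap are shown to multiply, up to a factor
$\log\log(n/\delta)$. This raises the exponent of $\log(1/\Delta)$ to
$\frac32-o(1)$, which is new even for fully parallel decoders. Second, the
bound holds for every schedule of inputs and outputs. In particular the
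exponent $\frac15$ becomes $\frac12$, with no regularity assumption. Third,
at every fixed rate below capacity our bounds are optimal to within a
constant factor, for every number of pins. We do not prove that the
dependence on $\Delta$ is optimal.

The reason for the product is as follows. Near capacity, a region of side
$\sigma$ must receive about $\sigma\sqrt{\log(n/\delta)}$ bits from outside,
over a wide range of $\sigma$. A short wire is too slow to serve a large
region, and a long wire has only two ends with which to serve small ones.
Widely separated scales therefore need separate wires.

Sections \ref{sec:model} and \ref{sec:channel} fix the circuit and channel
models, and Section \ref{sec:lemmas} contains the lemmas. The main theorem is
proved in Section \ref{sec:key}. Section \ref{sec:serial} treats circuits
with few pins or short wires, and Section \ref{sec:cons} specializes the
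bounds to codes that approach capacity. Section \ref{sec:upper} gives the
matching construction.

\emph{Notation:} Logarithms and entropies are to base $2$, $h$ is the binary
entropy function, and $\KL$ is relative entropy. The letters $c$ and $K$
stand for positive constants that may change from line to line. All
constants depend only on the channel, on a fixed lower bound for the rate,
and on the parameter $\mu$ defined below.

\section{VLSI Model}\label{sec:model}

\subsection{Description of Model}

We use the model of \cite{BK15} in its general form, which includes both
parallel and serial circuits.

\begin{itemize}
\item Nodes lie at distinct points of the square grid. A wire $w$ is a grid
path joining two nodes, and its length $|w|$ is its number of edges. Wires
may cross but may not share an edge. Logic elements, pins and wire junctions
are all nodes.

\item The computation lasts $\tau$ clock cycles. At the start of a cycle
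each node holds at most $\mu$ bits, called its \emph{memory}. These are the
bits it has retained and the bits sent to it in the previous cycle. The
constant $\mu$ is large enough for a node to store a channel symbol and pass
it on in binary. Initial memories are fixed.

\item In each cycle a node may read one channel symbol. From this symbol and
its memory it computes one bit for each of its wires, the bits it retains,
and at most one output bit.

\item Each channel symbol is read at most once, and each decoded bit is
output once, at a node and a cycle fixed in advance. We call this assignment
the \emph{schedule}. An \emph{output pin} is a node that produces some
output. A circuit is \emph{fully parallel} if it reads all inputs in the
first cycle and produces all outputs in the last.

\item The area $A$ is the number of grid points occupied by nodes and wires.
With technology constants set to $1$, the energy is $A\tau$.
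\end{itemize}

Each grid point meets four edges and each edge has two ends, so
\begin{equation}\label{eq:length}
\sum_w|w|\le 2A .
\end{equation}

\subsection{Discussion of Model}

Nothing is assumed about the shape of the circuit, the positions of its pins
or the times at which they are used. The lower bounds allow node functions
that are random and vary with time. The upper bound uses only fixed
deterministic functions.

A bit crosses a wire of any length in one cycle, and it spends a cycle at
each node it visits. This matters for the term of our bound that involves
the gap. We make no claim about models in which a branching wire reaches many
nodes in one cycle, as in the three-dimensional model of \cite{Blake26}, or
in which idle wires cost nothing, as in \cite{Friction}.

\section{Channel Model}\label{sec:channel}

Fix a memoryless channel $W$ with finite alphabets $\cX,\cY$ and capacity
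$C>0$. Output letters that never occur are deleted. We assume that there are
$y_0\in\cY$ and $\epsilon>0$ with
\begin{equation}\label{eq:y0}
W(y_0|x)\ge\epsilon\qquad\text{for all }x\in\cX .
\end{equation}
For the erasure channel, $y_0$ is the erasure symbol. A binary-input channel
violates (\ref{eq:y0}) only if its output determines its input, and then
linear energy suffices.

Let $Q$ be the capacity-achieving output distribution. It is positive on
$\cY$ and satisfies $\KL(W(\cdot|x)\|Q)\le C$ for all $x$
\cite[Sec.~4.5]{Gallager}. Put $B=\log|\cY|+\max_y\log(1/Q(y))\ge1$.

A uniform message $U\in\{0,1\}^k$ is encoded as $X\in\cX^n$ and received as
$Y\in\cY^n$. The rate $R=k/n$ is at least a constant $R_0\in(0,1]$. The
energy per decoded bit is $\Eb=A\tau/k$. A node outputs at most one bit per
cycle, so $\Eb\ge1$.

The decoder has block error probability at most $\delta\in(0,1)$. By fixing
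all random choices at their best values, we may take the encoder and decoder
to be deterministic. Define
\begin{equation}\label{eq:params}
D=\log\frac1{1-\delta},\qquad L=\log\frac nD,\qquad
\Delta=\max\left\{C-R,\sqrt{D/n}\right\}.
\end{equation}
We assume throughout that $L\ge2$. Note that $\Delta\ge2^{-L/2}$. If
$\delta\le\frac12$ then $\delta\le D\le2\delta$, so $L$ is within $1$ of
$\log(n/\delta)$. The use of $D$ lets us also treat $\delta$ close to $1$.

\section{Definitions and Main Lemmas}\label{sec:lemmas}

We divide a computation into pieces and distinguish two kinds of help that a
piece receives. One is inherited from the past and cannot depend on the
piece's own inputs. The other arrives while the piece is running and may
depend on anything.

\begin{defn}\label{def:dec}
A \textsl{causal decomposition of size $\kappa$} of a decoder is a list of
pieces $b=1,\dots,M$. Piece $b$ has a set $I_b$ of $m_b\ge0$ input
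positions, a set $O_b$ of $k_b\ge1$ output positions, and integers
$s_b,z_b\ge0$. The $I_b$ are disjoint, the $O_b$ are disjoint, and the
following hold.
\begin{enumerate}
\item The outputs in $O_b$ are a function of the symbols in $I_b$, a string
$S_b$ of $s_b$ bits, and a further string of $z_b$ bits.
\item The string $S_b$ is a function of the symbols outside
$I_b\cup\dots\cup I_M$. The further string may be any function of $Y$.
\item Each $k_b\le\kappa$, and $\sum_bk_b\ge3k/4$ and $\sum_bs_b\le k/16$.
\end{enumerate}
The \textsl{traffic} of the decomposition is $Z=\sum_bz_b$.
\end{defn}

\subsection{Relation Between Wire Lengths and Traffic}

The first lemma cuts the circuit into squares and charges for both storage
and communication, as Bilardi and Preparata do in \cite{BP}. The squares
shrink with time, so that short wires cannot deliver bits into them. Moving
cuts of this kind come from distributed computing \cite{DasSarma,HWZ}.

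\begin{lem}\label{lem:geom}
Let $T=\lceil32\mu\Eb\rceil$. For every integer $\sigma\ge1$, the decoder has
a causal decomposition of size $33\mu\sigma^2$ whose traffic satisfies
\begin{equation}\label{eq:traffic}
Z\le\frac{16\tau}{\sigma}\sum_{w:\,|w|>\sigma/(64T)}\min\{|w|,\sigma\}.
\end{equation}
\end{lem}

\begin{IEEEproof}
Tile the grid by $\sigma\times\sigma$ squares with a uniformly random shift.
Let $d(x)\ge1$ be the grid distance from $x$ to the nearest point outside its
square. For each integer $i$ we have $\Pr(d(x)=i)\le4/\sigma$.

Divide the cycles into epochs of length $T$, the last possibly shorter. Let
$\phi(t)\in\{0,\dots,T-1\}$ be the position of cycle $t$ in its epoch, and
put $u=\sigma/(64T)$. Call a pair $(x,t)$ of a node and a cycle \emph{inner}
if $d(x)>u\phi(t)$. A given pair fails to be inner with probability at most
$4uT/\sigma=1/16$. By Markov's inequality, with probability at least $3/4$
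the inner pairs produce at least $3k/4$ outputs.

Consider a bit sent along a wire $w$ from $(x',t-1)$ to an inner pair
$(x,t)$ with $\phi(t)\ge1$. Call it \emph{imported} unless $(x',t-1)$ is an
inner pair of the same square. If $d(x)>u(\phi(t)-1)+|w|$, then $x'$ is in
the same square and $d(x')\ge d(x)-|w|>u\phi(t-1)$. An imported bit
therefore has
\[
u\phi(t)<d(x)\le u\phi(t)+|w|-u .
\]
This is impossible if $|w|\le u$. Otherwise it leaves at most $|w|$ values
for $d(x)$, so it has probability at most $4\min\{|w|,\sigma\}/\sigma$. Each
wire carries at most $2\tau$ bits. The expected number of imported bits is
thus at most half the right side of (\ref{eq:traffic}). By Markov's
inequality again, we can fix a shift for which the inner pairs produce at
least $3k/4$ outputs and the number of imported bits is at most the right
side of (\ref{eq:traffic}).

For each square and each epoch, cut the epoch into consecutive intervals. An
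interval ends as soon as the inner pairs of the square have produced at least
$32\mu\sigma^2$ outputs during it, or when the epoch ends. The inner pairs of
one square during one interval form a piece. A cycle adds at most $\sigma^2$
outputs, so a piece has at most $33\mu\sigma^2$. Discard the pieces with no
outputs, and order the rest by the first cycle of their intervals.

Let $I_b$ and $O_b$ be the positions read and written by piece $b$, and let
$z_b$ count the bits imported into it. Let $S_b$ be the memory of the nodes
of its square at the start of its interval. If the interval starts at
cycle~$1$, this memory is fixed and we take $S_b$ to be empty.

If $(x,t)$ is inner and $\phi(t)\ge1$, then $(x,t-1)$ is inner. Induction on
$t$ now shows that $S_b$, the symbols in $I_b$ and the imported bits determine
everything that the piece computes. This is property~1. The string $S_b$
depends only on symbols read before its interval starts, and none of these
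belongs to $I_b,\dots,I_M$. This is property~2.

The pieces that start an epoch contribute at most
$\mu A\lfloor(\tau-1)/T\rfloor\le k/32$ to $\sum s_b$. Every other piece
directly follows a piece of the same square with at least $32\mu\sigma^2$
outputs. There are at most $k/(32\mu\sigma^2)$ such pieces, each with
$s_b\le\mu\sigma^2$, so they contribute at most $k/32$. This completes
property~3.
\end{IEEEproof}

\subsection{Redundancy of a Single Piece}

\begin{defn}
For a random string $G\in\cY^g$ and a random variable $F$, the
\textsl{redundancy of $G$ given $F$} is
\[
\rho(G|F)=\Ex\log\frac1{Q^g(G)}-H(G|F).
\]
\end{defn}

This is the conditional relative entropy of $G$ from the product law $Q^g$,
so it is nonnegative. From the definition,
\begin{equation}\label{eq:rules}
\rho(G,G'|F)=\rho(G|F)+\rho(G'|F,G),\qquad
\rho(G|F,F')=\rho(G|F)+I(G;F'|F).
\end{equation}
For $0\le\eta\le\frac12$ write $\zeta(\eta)=h(\eta)+B\eta$. We need the
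following standard continuity estimate.

\begin{lem}\label{lem:cont}
Let $g\ge1$. If two laws of $(G,F)$ are within total variation distance
$\eta\le\frac12$, then their values of $\rho(G|F)$ differ by at most
$\zeta(\eta)g$.
\end{lem}

\begin{IEEEproof}
Couple the two laws as $(G,F)$ and $(G',F')$ so that the indicator $J$ of
disagreement has mean at most $\eta$. Then
\[
H(G|F)\le H(J)+H(G|F,J)\le h(\eta)+\eta g\log|\cY|+\Pr(J=0)H(G'|F',J=0).
\]
The last term is at most $H(G'|F')$, and the same argument applies with the
two laws exchanged. The expectations of $\log(1/Q^g)$ differ by at most
$\eta g\max_y\log(1/Q(y))$.
\end{IEEEproof}

The next lemma says that a reliable list decoder can do without some of its
inputs, and that these inputs are then partly predictable. Testing a local
decoder on a worse channel is the idea behind the bounds of \cite{SG}. The
averaging over orderings is the argument of Han's inequality \cite{Han}.

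\begin{lem}\label{lem:local}
Let $X\in\cX^m$, $V\in\{0,1\}^{k'}$ and $S$ have any joint law, with
$k'\ge1$. Let $Y$ be obtained by sending $X$ through the channel with
independent noise. Suppose that a list $\cL(S,Y)$ of at most $2^z$ strings
contains $V$ with probability at least $1-\theta$. Let $\pi$ be an
independent uniform permutation of $\{1,\dots,m\}$, let $1\le g\le m$, and put
\[
F=(S,\pi,Y_{\pi(1)},\dots,Y_{\pi(m-g)}),\qquad
G=(Y_{\pi(m-g+1)},\dots,Y_{\pi(m)}).
\]
If $\sqrt\theta\,e^{g^2/(2\epsilon m)}\le\eta\le\frac12$, then
\begin{align}
H(V|F)&\le z+\zeta(\eta)k',\label{eq:fano}\\
\rho(G|F)&\ge\frac gm\bigl(H(V|S)-H(V|F)\bigr)-z-\zeta(\eta)g.\label{eq:red}
\end{align}
\end{lem}

\begin{IEEEproof}
Let $\Gamma=\{\pi(m-g+1),\dots,\pi(m)\}$, and let $Y'$ be $Y$ with the
positions in $\Gamma$ overwritten by $y_0$. Given $(X,V,S)$, the law of $Y'$
has density
\[
f(y)=\Ex_\Gamma\prod_{i\in\Gamma}\frac{\one\{y_i=y_0\}}{W(y_0|X_i)}
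\]
with respect to the law of $Y$. Let $\Gamma'$ be an independent copy of
$\Gamma$. It contains a given set of $l$ positions with probability at most
$(g/m)^l$, so
\[
\Ex f(Y)^2\le\Ex\,\epsilon^{-|\Gamma\cap\Gamma'|}
\le\Ex\prod_{i\in\Gamma}\left(1+\frac{\one\{i\in\Gamma'\}}{\epsilon}\right)
\le\left(1+\frac g{\epsilon m}\right)^g\le e^{g^2/(\epsilon m)} .
\]
Let $J$ be the indicator of $V\notin\cL(S,Y')$. By the Cauchy--Schwarz
inequality,
\[
\Pr(J=1)=\Ex\bigl[f(Y)\one\{V\notin\cL(S,Y)\}\bigr]\le\eta .
\]
The list $\cL(S,Y')$ is a function of $F$. Given $F$ and $J=0$, the string
$V$ therefore takes at most $2^z$ values. Conditioning on $J$ gives
$H(V|F)\le h(\eta)+z+\eta k'$, which implies (\ref{eq:fano}). It also gives
\begin{equation}\label{eq:mi}
I(G;V|F)\le H(J)+I(G;V|F,J)\le h(\eta)+z+\eta g\log|\cY|\le z+\zeta(\eta)g .
\end{equation}

Now let $r_i=\rho(Y_{\pi(i)}|S,V,\pi,Y_{\pi(1)},\dots,Y_{\pi(i-1)})$. By
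(\ref{eq:rules}), removing $Y_{\pi(1)}$ from the conditioning in $r_{i+1}$
cannot increase it. The result equals $r_i$, because a cyclic shift of $\pi$
is again uniform. Hence $r_1\le\dots\le r_m$, and
\[
\rho(G|F,V)=\sum_{i>m-g}r_i\ge\frac gm\,\rho(Y|S,V)\ge\frac gm\,I(V;Y|S)
\ge\frac gm\bigl(H(V|S)-H(V|F)\bigr).
\]
Since $\rho(G|F)=\rho(G|F,V)-I(G;V|F)$, this and (\ref{eq:mi}) give
(\ref{eq:red}).
\end{IEEEproof}

\subsection{Bound on the Traffic of a Reliable Decoder}

Near capacity the received word has little redundancy in total, so the pieces
must have large traffic. To allow any error probability we condition on
correct decoding, as in the change-of-measure method for strong converses
\cite{TW}.

\begin{lem}\label{lem:traffic}
There are constants $c_1\in(0,1)$, $\lambda_0\ge1$ and $K_1$ with the
following property. Suppose that the decoder has a causal decomposition of
size $\kappa$ and traffic $Z$, and that $\lambda=L-\log\kappa\ge\lambda_0$.
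\begin{enumerate}
\item[(a)] If $\kappa\le c_1\lambda$, then $Z\ge k/64$.
\item[(b)] If $\kappa>c_1\lambda$, then
$Z+K_1\Delta n\ge(k/64)\sqrt{c_1\lambda/\kappa}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Put
\[
a=\frac8{R_0},\qquad c_1=\frac{\epsilon}{8a},\qquad
\theta=\sqrt a\,2^{-\lambda/2},\qquad\eta=\sqrt a\,2^{-\lambda/8}.
\]
Choose $\lambda_0\ge8/\epsilon$ so that $\lambda\ge\lambda_0$ implies
$\theta^2\le\frac18$, $\eta\le\frac12$ and $\zeta(\eta)\le1/(16a)$.

\emph{Step 1: the total redundancy is small.} Let $P$ be the law of $(U,Y)$,
and let $P_c\ge2^{-D}$ be the probability of correct decoding. Let
$\tilde P$ be $P$ conditioned on correct decoding; a tilde marks quantities
computed under it. Then $\KL(\tilde P\|P)=\log(1/P_c)\le D$.

Let $\imath=\sum_{i=1}^n\log(W(Y_i|X_i)/Q(Y_i))$. Under $P$ and given $U$,
the summands are independent and bounded, and each has mean at most $C$.
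Hoeffding's lemma gives $\Ex\,2^{s(\imath-nC)}\le2^{Kns^2}$ for $s>0$. By
Jensen's inequality,
\[
s\,\tilde\Ex(\imath-nC)\le\log\tilde\Ex\,2^{s(\imath-nC)}\le D+Kns^2 .
\]
With $s=\sqrt{D/n}$ we get $\tilde\Ex\,\imath\le nC+(1+K)\sqrt{nD}$.

Under $\tilde P$ the received word determines the message, so its
probability is $2^{-k}W^n(Y|X)/P_c$. Since $D\le n$, it follows that
\[
\tilde\rho(Y)=\tilde\Ex\,\imath-k+\log(1/P_c)
\le n(C-R)+(2+K)\sqrt{nD}\le K_1\Delta n .
\]
Let $Y^{(b)}$ be the symbols in $I_b$, and let $Y^{(0)}$ be those in no
piece. Put $\rho_b=\tilde\rho(Y^{(b)}|S_b)$. The string $S_b$ is a function
of $Y^{(0)},\dots,Y^{(b-1)}$, so (\ref{eq:rules}) gives
\begin{equation}\label{eq:total}
\sum_{b=1}^M\rho_b\le\tilde\rho(Y)\le K_1\Delta n .
\end{equation}

\emph{Step 2: many pieces are good.} Define a law $P_b^*$ by drawing
$(U,Y^{(0)},\dots,Y^{(b-1)})$ from $\tilde P$ and then drawing $Y^{(b)}$ from
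the true channel, applied to the codeword of $U$. Let $D_b$ be the relative
entropy from $P_b^*$ of the law of $(U,Y^{(0)},\dots,Y^{(b)})$ under
$\tilde P$. The chain rule gives $\sum_bD_b\le D$. Let $V_b$ be the message
bits in $O_b$. By subadditivity of entropy,
$\sum_b(k_b-\tilde H(V_b))\le k-\tilde H(U)\le D$.

Call piece $b$ \emph{good} if
\[
m_b\le\frac{8nk_b}k,\qquad s_b\le\frac{k_b}2,\qquad
D_b\le\frac{8Dk_b}k,\qquad k_b-\tilde H(V_b)\le\frac{8Dk_b}k .
\]
The pieces that violate any one of these conditions have at most $k/8$
outputs in total. Hence
\begin{equation}\label{eq:good}
\sum_{b\text{ good}}k_b\ge\frac{3k}4-\frac{4k}8=\frac k4 .
\end{equation}
Note that $8Dk_b/k\le a2^{-\lambda}=\theta^2$. A good piece thus has
$m_b\le ak_b$ and
\begin{equation}\label{eq:HVS}
\tilde H(V_b|S_b)\ge k_b-\theta^2-s_b\ge3k_b/8 .
\end{equation}
The pair $(V_b,S_b)$ has the same law under $P_b^*$ as under $\tilde P$. By
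Pinsker's inequality, the two laws of $(U,Y^{(0)},\dots,Y^{(b)})$ are within
total variation distance $\theta$.

\emph{Step 3: a good piece with little traffic is redundant.} We claim that
if $b$ is good and $z_b<k_b/16$, then
\begin{equation}\label{eq:claim}
\kappa>c_1\lambda\qquad\text{and}\qquad
\rho_b+z_b\ge\frac{k_b}{16}\sqrt{\frac{c_1\lambda}\kappa}.
\end{equation}
Let $\cL(S_b,Y^{(b)})$ list the outputs of the piece for all $2^{z_b}$ values
of the further string in Definition~\ref{def:dec}. It always contains $V_b$
under $\tilde P$, and so contains $V_b$ with probability at least $1-\theta$
under $P_b^*$. We have $m_b\ge1$, since otherwise
$\tilde H(V_b|S_b)\le z_b$, contrary to (\ref{eq:HVS}). Put
\[
g=\min\left\{m_b,\left\lfloor\sqrt{\epsilon\lambda m_b/8}\right\rfloor\right\}\ge1 .
\]
Then $\sqrt\theta\,e^{g^2/(2\epsilon m_b)}\le
a^{1/4}2^{-\lambda/4}e^{\lambda/16}\le\eta$, so Lemma~\ref{lem:local} applies
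under $P_b^*$. By (\ref{eq:fano}) and (\ref{eq:HVS}), under this law
\[
H(V_b|S_b)-H(V_b|F)\ge\frac{3k_b}8-\frac{k_b}{16}-\frac{k_b}{16}=\frac{k_b}4 .
\]
If $g=m_b$, the left side would be zero. So $g<m_b$, which forces
$\epsilon\lambda/8<m_b\le a\kappa$ and proves the first part of
(\ref{eq:claim}). Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, we also have
\[
\frac g{m_b}\ge\frac12\sqrt{\frac{\epsilon\lambda}{8m_b}}
\ge\frac12\sqrt{\frac{c_1\lambda}{\kappa}} .
\]
Adjoin the independent permutation $\pi$ to $\tilde P$ as well. By
(\ref{eq:rules}), $\rho_b\ge\tilde\rho(G|F)$. Lemma~\ref{lem:cont} and
(\ref{eq:red}) now give
\[
\rho_b+z_b\ge\frac{gk_b}{4m_b}-2\zeta(\eta)g\ge\frac{gk_b}{8m_b},
\]
where we used $2\zeta(\eta)\le1/(8a)\le k_b/(8m_b)$. This proves
(\ref{eq:claim}).

\emph{Step 4: summation.} In case (a), the claim shows that every good piece
has $z_b\ge k_b/16$, and (\ref{eq:good}) gives $Z\ge k/64$. In case (b), the
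second inequality of (\ref{eq:claim}) holds for every good piece, since it is
immediate when $z_b\ge k_b/16$. Sum it over the good pieces and apply
(\ref{eq:total}) and (\ref{eq:good}).
\end{IEEEproof}

\section{Key Result: A Joint Scaling Rule in Reliability and Gap to Capacity}
\label{sec:key}

\begin{thm}\label{thm:main}
Fix a channel satisfying (\ref{eq:y0}). There is a constant $c>0$ such that
every decoding circuit, with any schedule, for any code of length $n$ and
rate at least $R_0$, with block error probability at most $\delta$, satisfies
\begin{equation}\label{eq:main}
A\tau\ge c\,n\sqrt L\left(1+\frac{\log(1/\Delta)}{\log L}\right),
\end{equation}
where $L\ge2$ and $\Delta$ are given by (\ref{eq:params}).
\end{thm}

\begin{rem}
The error probability need not be below $\frac12$. For any fixed $\alpha>0$, a
decoder that is correct with probability $2^{-n^{1-\alpha}}$ already needs
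energy $\Omega(n\sqrt{\log n})$.
\end{rem}

\begin{IEEEproof}
Since $\Eb\ge1$ and $\log(1/\Delta)\le L/2$, we may assume that $L$ exceeds
any given constant. It suffices to bound $\Eb$ by each of the two terms
separately.

For the first term, apply Lemma~\ref{lem:geom} with
$\sigma=\lfloor\sqrt{c_1L/(66\mu)}\rfloor\ge1$. The size satisfies
$\kappa\le c_1L/2$, so $\lambda=L-\log\kappa\ge L/2\ge\lambda_0$ and
$\kappa\le c_1\lambda$. By Lemma~\ref{lem:traffic}(a), (\ref{eq:traffic}) and
(\ref{eq:length}), we have $k/64\le Z\le32A\tau/\sigma$. Hence
\begin{equation}\label{eq:first}
\Eb\ge\sigma/2048\ge c\sqrt L .
\end{equation}

For the second term we may assume that $\Delta\le\Delta_0$, for a small
constant $\Delta_0\le1/16$ chosen below, since otherwise (\ref{eq:first})
suffices. Let $\Sigma$ be the set of powers of two in
$[\sqrt L,\sqrt L\,\Delta^{-1/4}]$. Then
\[
|\Sigma|\ge\left\lfloor\tfrac14\log(1/\Delta)\right\rfloor
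\ge\tfrac18\log(1/\Delta).
\]
Apply Lemma~\ref{lem:geom} with $\sigma\in\Sigma$. As $\Delta\ge2^{-L/2}$,
the size $\kappa=33\mu\sigma^2$ satisfies
\[
L<\kappa\le33\mu L\,2^{L/4}\le2^{L/2}.
\]
So $L/2\le\lambda\le L$, and Lemma~\ref{lem:traffic}(b) gives
\[
Z+K_1\Delta n\ge2c_2k\sqrt L/\sigma
\]
for a constant $c_2>0$. Choose $\Delta_0$ with
$K_1\Delta_0^{3/4}\le c_2R_0$. Then
$K_1\Delta n\le c_2k\Delta^{1/4}\le c_2k\sqrt L/\sigma$, and so
$Z\ge c_2k\sqrt L/\sigma$. By (\ref{eq:traffic}),
\begin{equation}\label{eq:scale}
16\tau\sum_{w:\,|w|>\sigma/(64T)}\min\{|w|,\sigma\}\ge c_2k\sqrt L
\qquad\text{for every }\sigma\in\Sigma .
\end{equation}

We add these inequalities. Fix a wire $w$. The powers of two with
$\sigma\le|w|$ contribute at most $2|w|$ to the sums. There are at most
$7+\log T$ powers of two with $|w|<\sigma<64T|w|$, and each contributes
$|w|$. Larger $\sigma$ contribute nothing. Using (\ref{eq:length}), we obtain
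\[
32\Eb\,(9+\log T)\ge\frac{c_2}8\sqrt L\,\log\frac1\Delta .
\]
If $\Eb\le L^2$, then $9+\log T\le K\log L$, and so
$\Eb\ge c\sqrt L\log(1/\Delta)/\log L$. If $\Eb>L^2$, the same conclusion
follows from $\log(1/\Delta)\le L/2$.
\end{IEEEproof}

\section{Serial Computation and Short Wires}\label{sec:serial}

When pins are few or wires are short, there is a small decomposition with no
traffic, and the dependence on the gap becomes polynomial. Define
\[
\Lambda=1+\log\frac{n\Delta^2}D\ge1,\qquad\ell=\frac{\Lambda}{\Delta^2}.
\]
We always have $\ell\ge cL$. Indeed, $\Delta\le\max\{C,1\}$, and either
$\Delta\ge2^{-L/4}$, which gives $\Lambda\ge L/2$, or else $\ell\ge2^{L/2}$.

\begin{thm}\label{thm:serial}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(a)] The area satisfies $A\ge c\ell$. If there are at most $j$ output
pins, then $A\tau\ge cn\ell/j$.
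\item[(b)] If no wire is longer than an integer $v\ge1$, then
$A\tau\ge cn\sqrt\ell/v$.
\end{enumerate}
\end{thm}

For fully parallel decoders, a trade-off of type (b) between wire length and
the number of iterations is due to Grover and Sahai \cite{GS}.

\begin{IEEEproof}
We first show that a causal decomposition with $Z=0$ has size
$\kappa>\alpha\ell$, for a constant $\alpha>0$. Suppose that
$\kappa\le\alpha\ell$, where $\alpha\le2^{-\lambda_0-2}$. Since
$\log\Lambda\le\Lambda/2+1$,
\[
\lambda\ge\Lambda-1-\log\Lambda+\log(1/\alpha)\ge\Lambda/2+\lambda_0 .
\]
Case (a) of Lemma~\ref{lem:traffic} contradicts $Z=0$. Case (b) gives
$K_1\Delta n\ge(k/64)\Delta\sqrt{c_1/(2\alpha)}$, which is false if $\alpha$
is small enough.

For part (a), cut the whole computation into consecutive time intervals,
ending each as soon as it contains at least $16\mu A$ outputs. Each interval
that contains an output is a piece. Let $S_b$ be the memory of the circuit at
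the start of the interval, with $S_1$ empty. Then $Z=0$, each
$k_b\le17\mu A$, and $\sum s_b\le\mu A\cdot k/(16\mu A)=k/16$. Hence
$17\mu A>\alpha\ell$. With $j$ output pins we also have $\tau\ge k/j$.

For part (b), apply Lemma~\ref{lem:geom} with $\sigma=64Tv$. The sum in
(\ref{eq:traffic}) is empty, so
$\alpha\ell<33\mu\sigma^2\le Kv^2\Eb^2$.
\end{IEEEproof}

\section{Consequences}\label{sec:cons}

\begin{cor}\label{cor:gap}
Suppose that the block error probability is at most $\frac12$, and let
$\gamma=\max\{C-R,n^{-1/2}\}$. As $\gamma\to0$, the energy per decoded bit of
every decoder satisfies
\[
\Eb=\Omega\left(\frac{\log^{3/2}(1/\gamma)}{\log\log(1/\gamma)}\right).
\]
With $j$ output pins, $\Eb=\Omega(1/(j\gamma^2))$. With wires of bounded
length, $\Eb=\Omega(1/\gamma)$.
\end{cor}

\begin{IEEEproof}
Take $\delta=\frac12$. Then $D=1$, $\Delta=\gamma$ and
$L=\log n\ge2\log(1/\gamma)$. The first bound follows from
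Theorem~\ref{thm:main}, since $\sqrt x/\log x$ increases for large $x$. The
others follow from Theorem~\ref{thm:serial} and $\ell\ge\gamma^{-2}$.
\end{IEEEproof}

The corresponding bounds in \cite{BK15} are $\sqrt{\log(1/\gamma)}$ for fully
parallel decoders, $(\log(1/\gamma))^{1/5}$ for regular schedules, and
$\log(1/\gamma)$ for a fixed number of pins.

The same choice of $\delta$ gives bounds in terms of the block length. If
$R\ge C-n^{-\alpha}$ for a fixed $\alpha\in(0,\frac12]$, then every decoder
with block error probability at most $\frac12$ has
\[
A\tau=\Omega\left(\frac{n\log^{3/2}n}{\log\log n}\right).
\]
If it has a fixed number of output pins, then $A\tau=\Omega(n^{1+2\alpha})$.

\section{Matching Upper Bound at Every Fixed Rate}\label{sec:upper}

By (\ref{eq:y0}), every codeword is received as $(y_0,\dots,y_0)$ with
probability at least $\epsilon^n$. Thus $\delta\ge\epsilon^n/2$, and no
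decoder exists unless $L=O(n)$. The next theorem covers this range up to a
constant factor.

\begin{thm}\label{thm:upper}
Fix $0<R<C$. There are constants $c_3,K>0$ such that, whenever
$2\le L\le c_3n$, some code of length $n$ and rate at least $R$ is decoded
with block error probability at most $\delta$ by each of the following:
\begin{enumerate}
\item[(a)] a fully parallel circuit with $A\le Kn$ and $\tau\le K\sqrt L$;
\item[(b)] for each $j\ge1$, a circuit with at most $j$ input pins and $j$
output pins, with $A\le KL$ and $A\tau\le Kn(\sqrt L+L/j)$.
\end{enumerate}
\end{thm}

As in \cite{Blake26}, the word is split into segments that are decoded
separately on a mesh. Our code for a segment is a concatenation \cite{Forney}
whose outer code is a product \cite{Elias} of Reed--Solomon codes. Its
decoder moves data only by exchanging address bits. The costs of these
exchanges form a geometric series, as in mesh sorting \cite{TK}, and so no
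logarithmic factor appears.

\begin{IEEEproof}
\emph{The code.} Fix $R_1\in(R,C)$ and an even constant $d$, specified below.
Choose $\alpha\in(0,\frac13)$ with $(1-3\alpha)^{d+3}R_1\ge R$. For a large
integer $r$ put
\[
q=2^r,\qquad m=\lceil r/R_1\rceil,\qquad t=\lfloor\alpha q\rfloor,\qquad
N=mq^{d+1}.
\]
By the coding theorem \cite[Sec.~5.6]{Gallager}, there is an inner code with
$q$ codewords of length $m$ whose maximal error probability under
maximum-likelihood decoding is at most $2^{-cm}$.

Take the Reed--Solomon code of length $q$ and dimension $q-2t-1$ over
$\mathbb F_q$, in systematic form. It can be decoded from $t$ errors in time
polynomial in $q$, storing $O(q)$ field elements: apply the
Berlekamp--Massey decoder \cite{Massey} to the $q-1$ nonzero evaluation
points and recompute the remaining symbol. The outer code consists of the
arrays of side $q$, with axes $0,\dots,d$, in which every axis-parallel line
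is a Reed--Solomon codeword. The message occupies a fixed subarray. Encoding
each entry with the inner code gives a \emph{segment} of length $N$.

\emph{The error probability.} Decode all inner words. Then, for
$i=0,\dots,d$ in turn, decode all lines along axis $i$, leaving a line
unchanged if its decoder fails. An \emph{$i$-slice} is a subarray obtained by
fixing coordinates $i+1,\dots,d$. Suppose that an $i$-slice contains an error
after pass $i$. Then one of its lines along axis $i$ had at least $t+1$ errors
before that pass. For $i\ge1$ these lie in distinct $(i-1)$-slices. By
induction, the slice had at least $(t+1)^{i+1}$ inner decoding errors.

Inner errors are independent given the message. For all large $r$, a segment
therefore fails with probability at most
\[
2^{q^{d+1}}\,2^{-cm(\alpha q)^{d+1}}\le2^{-c_4N},
\]
where $c_4>0$ is a constant. Take the least sufficiently large $r$ with
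$c_4N\ge L+1$. Increasing $r$ by one multiplies $N$ by a bounded factor, so
$N=\Theta(L)$. If $c_3$ is small, then $N\le\alpha n$. Use
$\lfloor n/N\rfloor$ segments and ignore the remaining positions. The rate is
at least $(1-3\alpha)^{d+3}R_1\ge R$. Since $1-x\ge2^{-2x}$ on $[0,\frac12]$,
all segments are correct with probability at least
$2^{-2n2^{-L-1}}=2^{-D}=1-\delta$.

\emph{A circuit for one segment.} We show that area $O(N)$ and time
$O(\sqrt N)$ suffice. The circuit is described in terms of finite-state
cells. Each cell can be built from a bounded number of nodes, with bounded
slowdown.

Use $q^d$ processors, one for each line along axis $0$. Coordinates
$1,\dots,d$ give a processor an address of $rd$ bits. The two halves of the
address are its row and column in a square array. A processor is a square tile
of cells, of side $\nu=\Theta(\sqrt{qr})$, through which the tape of a Turing
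machine is threaded. The tape holds the address, $q$ received inner words,
the inner codebook, a polynomial defining $\mathbb F_q$, and work space. It
also holds a table that ranks by likelihood the $m^{O(1)}$ joint types of a
codeword and a received word. All of this takes $O(qr)$ bits.

A \emph{local task} is to decode the $q$ inner words by exhaustive search, to
decode one Reed--Solomon word, or to move symbols to or from a buffer on the
tape. Each takes $O(q^{\beta})$ cycles, for an exponent $\beta$ that does not
depend on $d$. We fix $d\ge2\beta$.

Each cell also has four one-bit registers. These form shift registers that run
left, right, up and down across the whole array. Suppose that all pairs of
processors whose columns differ only in the bit of weight $2^i$ are to
exchange buffers. Every processor copies its buffer into both horizontal
registers, and the registers shift for $2^i\nu$ cycles. Each processor then
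keeps the copy that came from its partner. Row bits are treated in the same
way.

One such exchange swaps a bit of the local index of every array entry with a
bit of its address. For this, each processor sends the $q/2$ entries for which
the two bits differ, and stores the entries it receives in their places. For
pass $i\ge1$, make $r$ swaps to interchange axes $0$ and $i$, decode locally,
and undo the swaps. Over all passes each address bit is used twice. The total
shifting time is therefore at most
\[
4\nu\sum_{0\le i<rd/2}2^i\le4\nu q^{d/2}=O(\sqrt N).
\]
There are $O(r)$ local tasks, which take $O(rq^\beta)=O(\sqrt N)$ cycles in
all.

Allot each local task its worst-case time. The sequence of commands to start
a task, copy or shift is then independent of the data. Store it in a cyclic
shift register, and deliver it to all cells simultaneously through a
pipelined H-tree, of area $O(N)$ and delay $O(\log N)$. This completes the
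circuit for one segment.

\emph{The two decoders.} For (a), use one such circuit for each segment, with
inputs and outputs at fixed tape cells. The area is $O(n)$ and the time is
$O(\sqrt N)=O(\sqrt L)$.

For (b), use a single circuit. Thread a path through its cells and cut it
into $\min\{j,N\}$ shift registers of nearly equal length, each with one
input pin and one output pin. Loading or unloading a segment takes $O(1+N/j)$
cycles. The command sequence has period $O(N)$, so the area is still
$O(N)=O(L)$. Decoding the segments one after another takes
$O((n/N)(\sqrt N+N/j))$ cycles, which gives the stated energy.
\end{IEEEproof}

\begin{cor}\label{cor:tight}
Fix a channel satisfying (\ref{eq:y0}) and a rate $0<R<C$. Uniformly for
$2\le L\le c_3n$ and $j\ge1$, the least energy of a decoder with at most $j$
output pins and block error probability at most $\delta$, over all codes of
length $n$ and rate at least $R$, is
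\[
\Theta\left(n\left(\sqrt L+\frac Lj\right)\right).
\]
For fully parallel decoders it is $\Theta(n\sqrt L)$.
\end{cor}

\begin{IEEEproof}
The lower bounds follow from (\ref{eq:first}), Theorem~\ref{thm:serial}(a)
and $\ell\ge cL$. The upper bounds are Theorem~\ref{thm:upper}.
\end{IEEEproof}

\section{Conclusion}

At a fixed rate below capacity, Corollary~\ref{cor:tight} gives the order of
the decoding energy as a function of block length, error probability and
number of pins. No schedule improves on the order attained by a fully parallel
circuit, and about $\sqrt L$ pins are necessary and sufficient to match it.

As the rate approaches capacity, Theorem~\ref{thm:main} imposes a further
factor of $\log(1/\Delta)/\log L$. For circuits with few pins or short wires,
the energy per bit is at least a power of $1/\Delta$. We have no construction
that matches Theorem~\ref{thm:main} as $\Delta\to0$. It remains open whether
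many pins and long wires can bring the energy per bit down to a power of
$\log(1/\Delta)$ in this model.

\begin{thebibliography}{99}

\bibitem{Thompson}
C.~D. Thompson, ``Area-time complexity for VLSI,'' in \emph{Proc. 11th ACM
Symp. Theory of Computing}, 1979, pp. 81--88.

\bibitem{ElGamal}
A.~El~Gamal, J.~Greene, and K.~Pang, ``VLSI complexity of coding,'' in
\emph{Proc. MIT Conf. Advanced Research in VLSI}, 1984.

\bibitem{GGS}
P.~Grover, A.~Goldsmith, and A.~Sahai, ``Fundamental limits on the power
consumption of encoding and decoding,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, 2012, pp. 2716--2720.

\bibitem{Friction}
P.~Grover, ``\,`Information-friction' and its implications on minimum energy
required for communication,'' arXiv:1401.1059, 2014.

\bibitem{BK15}
C.~Blake and F.~R. Kschischang, ``Energy consumption of VLSI decoders,''
arXiv:1412.4130, 2014.

\bibitem{BK16}
C.~G. Blake and F.~R. Kschischang, ``Energy, latency, and reliability
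tradeoffs in coding circuits,'' arXiv:1602.04026, 2016.

\bibitem{SG}
A.~Sahai and P.~Grover, ``The price of certainty: `waterslide curves' and the
gap to capacity,'' arXiv:0801.0352, 2008.

\bibitem{Blake26}
C.~Blake, ``Energy-time optimal decoding using expander-graph LDPC codes and
mesh network architecture,'' arXiv:2611.07336, 2026.

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. New
York: Wiley, 1968.

\bibitem{BP}
G.~Bilardi and F.~P. Preparata, ``Area-time lower-bound techniques with
applications to sorting,'' \emph{Algorithmica}, vol.~1, pp. 65--91, 1986.

\bibitem{DasSarma}
A.~Das~Sarma \emph{et al.}, ``Distributed verification and hardness of
distributed approximation,'' \emph{SIAM J. Comput.}, vol.~41, no.~5, 2012.

\bibitem{HWZ}
B.~Haeupler, D.~Wajc, and G.~Zuzic, ``Network coding gaps for completion
times of multiple unicasts,'' in \emph{Proc. 61st IEEE Symp. Foundations of
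Computer Science}, 2020.

\bibitem{Han}
T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric
correlations,'' \emph{Information and Control}, vol.~36, no.~2, 1978.

\bibitem{TW}
H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure
arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, 2020.

\bibitem{GS}
P.~Grover and A.~Sahai, ``Fundamental bounds on the interconnect complexity
of decoder implementations,'' in \emph{Proc. 45th Conf. Information Sciences
and Systems}, 2011.

\bibitem{Forney}
G.~D. Forney, Jr., \emph{Concatenated Codes}. Cambridge, MA: MIT Press, 1966.

\bibitem{Elias}
P.~Elias, ``Error-free coding,'' \emph{Trans. IRE Prof. Group Inf. Theory},
vol.~4, no.~4, pp. 29--37, 1954.

\bibitem{TK}
C.~D. Thompson and H.~T. Kung, ``Sorting on a mesh-connected parallel
computer,'' \emph{Commun. ACM}, vol.~20, no.~4, pp. 263--271, 1977.

\bibitem{Massey}
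J.~L. Massey, ``Shift-register synthesis and BCH decoding,'' \emph{IEEE
Trans. Inf. Theory}, vol.~15, no.~1, pp. 122--127, 1969.

\end{thebibliography}

\end{document}
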